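\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_1}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Do}{\mathbf{D}_0}
\newcommand{\Dn}{\mathbf{D}_{\neq}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\mr}{\mathring}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\big\langle#1\big\rangle_t}
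\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the stability of planar entropy waves]{A short proof of the stability of planar entropy waves for the 3-d Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Huang, Li and Xu proved that weak planar entropy waves of the compressible Navier-Stokes equations on $\R\times\Torus^2$ are asymptotically stable. Small perturbations decay uniformly like $(1+t)^{-1/2}$, or like $(1+t)^{-3/4}\ln^{1/2}(2+t)$ if their mass vanishes, and their non-zero modes decay exponentially. We give a short proof of these results. The principal part of the linearized system belongs to a family of operators that is closed under a weighted differentiation. One $H^1$ estimate for this family then controls the anti-derivative, the zero mode, the non-zero modes and the top derivatives. For general mass, neither diagonalization nor characteristic weights are needed. The zero mass case takes one further multiplier. The resulting bounds are linear in the size of the perturbation and in the strength of the wave.
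\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The model and the problem}
On $\Omega=\R\times\Torus^2$, with $\Torus=\R/\mathbb Z$, the density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting ideal gas satisfy
\begin{equation}\label{NS}
\begin{cases}
\pt\rho+\dv m=0,\\
\pt m+\dv(m\otimes u)+\nabla p=\dv\mathbb S,\\
\pt\E+\dv\big((\E+p)u\big)=\kappa\Delta\theta+\dv(\mathbb Su),\\
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0).
\end{cases}
\end{equation}
Here
\[
m=\rho u,\qquad \E=\rho\big(\theta+\tfrac12|u|^2\big),\qquad p=R\rho\theta,\qquad
\mathbb S=\mathbb S(u)=\mu\big(\nabla u+(\nabla u)^t\big)+\lambda(\dv u)\mathbb I,
\]
and the constants satisfy $R=\gamma-1>0$, $\kappa>0$, $\mu>0$ and $\mu+\lambda\ge0$.

Two states $(\rho_\pm,0,\theta_\pm)$ of equal pressure, placed on the two sides of $x_1=0$, form a stationary weak solution of the Euler equations, called an entropy wave. Heat conduction spreads the jump over a layer of width $\sqrt{1+t}$. The problem is to show that this layer attracts nearby solutions of \eqref{NS}, and to find the rate. It was solved by Duan-Huang-Li-Xu \cite{DHLX}. Our purpose is to give a simpler proof of both theorems of that paper.

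\subsection{Literature review}
The use of anti-derivatives goes back to the work of Matsumura-Nishihara \cite{MNi} and Goodman \cite{G} on shock waves. Liu \cite{Liu} introduced diffusion waves to account for non-zero mass. Contact waves for systems with artificial viscosity were studied by Liu-Xin \cite{LX} and Xin-Zeng \cite{XZ}.

For the 1-d Navier-Stokes equations in Lagrangian coordinates, Huang-Matsumura-Xin \cite{HMX} and Huang-Xin-Yang \cite{HXY} obtained the rate $(1+t)^{-1/4}$. They let the energy of the anti-derivative grow like $(1+t)^{1/2}$ and offset this growth by the decay of derivatives, and we do the same. Huang-Li-Matsumura \cite{HLM} found an estimate weighted by the heat kernel. Liu-Wang-Xu \cite{LWX} reached the rate $(1+t)^{-1/2}$ through energy estimates for a diagonalized system.

The paper \cite{DHLX} treats $\R\times\Torus^2$ in Eulerian coordinates, by means of a new transformation of the anti-derivatives of the transverse averages. Its authors later treated the Landau equation \cite{DHLX2}. Li-Liu \cite{LL1} obtained the rate $(1+t)^{-1/2}$ for large perturbations in one dimension. Stability in $\R^3$, with slower rates, is due to Huang-Li-Wu-Xu \cite{HLWX} and Li-Liu \cite{LL2}; the first of these takes the zero mass theorem of \cite{DHLX} as an input. We know of no other proof of the theorems of \cite{DHLX}.

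\subsection{Difficulties and strategy}
Let $\delta$ be the strength of the wave.

\smallskip\noindent\textbf{Difficulties:}
\begin{itemize}
\item The gradient of the wave decays slowly. An energy estimate can tolerate coefficients of size $\delta(1+t)^{-1}$, but differentiating the linearized system produces coefficients of size $\delta(1+t)^{-1/2}$. In \cite{DHLX} these are controlled by diagonalizing the system, weighting the acoustic components with large powers of the background density, and adding a second family of estimates with Gaussian weights.
\item The system is quasilinear, and the density has no diffusion. The nonlinear terms in the equations for the anti-derivatives therefore lose derivatives.
\item Non-zero mass creates diffusion waves. If they are built into the ansatz, they enter every coefficient and every error term.
\end{itemize}

\smallskip\noindent\textbf{Strategies:}
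\begin{itemize}
\item An exact commutation. We keep the transformation of \cite{DHLX}, without its velocity terms, and place the resulting operator in a family $\cL_{a,b}$. A weighted derivative intertwines $\cL_{a,b}$ with $\cL_{b,a}$, viscous terms included, and no spatial derivative of $a$ or $b$ is left over; see \eqref{comm}. Thus the slowly decaying coefficients never arise. For the wave equation this is the classical relation between the operators $a\px b\px$ and $b\px a\px$. Its use for the full viscous system is the main new point.
\item One linear lemma. The Navier-Stokes system in logarithmic variables is a perturbation of a member of the same family. So a single estimate, built with the cross term of Matsumura-Nishida \cite{MN} and Kawashima \cite{K}, serves for every part of the solution. Applied to tangential derivatives, it gives the exponential decay.
\item Damping. The same lemma shows that the second and third derivatives decay as fast as the first. This is a nonlinear damping estimate in the sense of Mascia-Zumbrun \cite{MZ}. It lets us treat all nonlinear terms of the averaged system as a given force.
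\item No modified ansatz. The mass is removed by subtracting three error functions from the anti-derivative, in one estimate only.
\end{itemize}

Section 2 introduces the wave and states the theorems. Sections 3 and 4 treat non-zero and zero mass, respectively. Apart from standard inequalities, we quote only the existence of the self-similar profile and local well-posedness.

\section{The entropy wave and main theorems}

We write $T=1+t$; under an integral or supremum in time, $T$ refers to the running time. The norm of $L^2(\Omega)$ is $\norm{\cdot}$, and $\int$ without limits is over $\Omega$. A function of $(x_1,t)$ alone is called \emph{planar}. The constants $C,c>0$, and those implied by $\lesssim$ and $\simeq$, depend only on $\gamma,\mu,\lambda,\kappa,\rho_+,\theta_+$.

\subsection{Planar viscous entropy wave}
Let $\rho_-\theta_-=\rho_+\theta_+$, and let $\delta=|\rho_+-\rho_-|+|\theta_+-\theta_-|$ be small. Dividing $\rho,\mu,\lambda,\kappa$ by $\rho_+\theta_+$, we may assume that $\rho_\pm\theta_\pm=1$. By \cite{DP}, the problem
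\[
\pt\bar\rho=\frac\kappa\gamma\,\px\Big(\frac{\px\bar\rho}{\bar\rho}\Big),\qquad\bar\rho(\pm\infty,t)=\rho_\pm,
\]
has a unique positive solution depending only on $\xi=x_1/\sqrt T$, and this solution is smooth and monotone. The viscous entropy wave of \cite{DHLX} is $(\bar\rho,\bar u,\bar\theta)$, where
\begin{equation}\label{wave}
\Theta=1/\bar\rho,\qquad\bar u=\frac\kappa\gamma\,\px\Theta\,e_1,\qquad\bar\theta=\Theta-\tfrac12|\bar u|^2 .
\end{equation}
A bar always denotes evaluation on this wave. In particular $\bar\E=1$.

Let $U=(\rho,m,\E)$, and let
\[
\mathcal F=\big(m_1,\ u_1m+pe_1-\mathbb Se_1,\ (\E+p)u_1-\kappa\px\theta-u\cdot\mathbb Se_1\big)
\]
be its flux in the direction $x_1$. With $\nu=2\mu+\lambda$, substitution of \eqref{wave} gives
\begin{equation}\label{waveeq}
\pt\bar U+\px\bar{\mathcal F}=\px Q,\qquad Q=(0,Q_1e_1,Q_2),
\end{equation}
where
\[
Q_1=\frac{\kappa\,\pt\Theta}{\gamma\,\Theta}+\Big(1-\frac R2\Big)\bar\rho\bar u_1^2-\nu\px\bar u_1,\qquad
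Q_2=-\frac R2\bar\rho\bar u_1^3+(\kappa-\nu)\bar u_1\px\bar u_1 .
\]

The function $\ell=\frac{d}{d\xi}\ln\bar\rho$ solves $\frac{d\ell}{d\xi}=-\frac{\gamma}{2\kappa}\xi\bar\rho\,\ell$ and has integral $\ln(\rho_+/\rho_-)$. Hence $\ell$ and its derivatives are bounded by $C\delta$ times a Gaussian. Fix a sufficiently small $c_0>0$, and write $h\in\cO_n$ if
\[
|\pt^i\px^jh|\le C_{ij}\,\delta\,T^{-i-(n+j)/2}e^{-2c_0x_1^2/T}\qquad(i,j\ge0).
\]
Then
\begin{equation}\label{profile}
\px\Theta,\ \bar u,\ \bar m\in\cO_1,\qquad\pt\Theta,\ Q_1\in\cO_2,\qquad Q_2\in\cO_3,\qquad
|\Theta-\theta_\pm|\lesssim\delta e^{-2c_0x_1^2/T}\quad(\pm x_1\ge0).
\end{equation}
We also use the heat kernel and its primitive,
\[
\Gamma=\sqrt{\frac{c_0}{\pi T}}\;e^{-c_0x_1^2/T},\qquad g=\int_{-\infty}^{x_1}\Gamma\,dx_1,\qquad\text{so that}\quad 0<g<1,\quad 4c_0\pt g=\px\Gamma .
\]
Every $h\in\cO_n$ satisfies $|h|\lesssim\delta T^{1-n/2}\Gamma^2\lesssim\delta T^{(1-n)/2}\Gamma$ and $\norm h\lesssim\delta T^{1/4-n/2}$.

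\subsection{Main results}
The zero mode of a function $h$ is $\Do h=\mr h=\int_{\Torus^2}h\,dx_2dx_3$, and its non-zero modes are $\Dn h=h-\mr h$. Put
\[
z=(\phi,\psi,w)=U-\bar U .
\]
We assume that $z(0)\in L^1(\Omega)$, and we define the initial mass and the initial anti-derivative by
\[
\mass=\int z(0),\qquad Y_0=\int_{-\infty}^{x_1}\mr z(0)\,dx_1 .
\]
The size of the data is
\begin{equation}\label{eps}
\e=\norm{(\rho_0,u_0,\theta_0)-(\bar\rho,\bar u,\bar\theta)(0)}_{H^3(\Omega)}+|\mass|+\norm{Y_0-\mass\mathbf 1_{\{x_1>0\}}}_{L^2(\R)} .
\end{equation}

\begin{Thm}[Non-zero initial mass]\label{mt}
There is $\e_0>0$ such that, if $\e+\delta\le\e_0$, then \eqref{NS} has a unique global solution with
\begin{gather*}
(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)\in C([0,\infty);H^3),\\
\nabla(\rho-\bar\rho)\in L^2(0,\infty;H^2),\qquad\nabla(u-\bar u,\theta-\bar\theta)\in L^2(0,\infty;H^3).
\end{gather*}
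For all $t\ge0$ it satisfies
\begin{align}
\norm{(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)(t)}_{L^\infty}&\le C(\e+\delta)(1+t)^{-1/2},\label{decay}\\
\norm{\Dn(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)(t)}_{L^\infty}&\le C\e e^{-ct}.\label{expdecay}
\end{align}
\end{Thm}

\begin{Thm}[Zero initial mass]\label{mt0}
If in addition $\mass=0$, then
\[
\norm{(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)(t)}_{L^\infty}\le C\big(\e+\delta\ln^{1/2}(2+t)\big)(1+t)^{-3/4}.
\]
\end{Thm}

\begin{Rem}
These statements contain the two main theorems of \cite{DHLX}. There the origin is first chosen suitably, and the perturbation and its anti-derivative are measured from $\bar U$ plus a sum of Gaussians of total mass $\mass$. The amplitudes of these Gaussians are among the small quantities of that paper, as they must be for \eqref{decay} to hold at $t=0$. The Gaussians contribute at most a constant times their amplitudes to \eqref{eps}. Hence the data admitted in \cite{DHLX} are admitted here. The factors $\e_0^{1/2}+\delta^{1/2}$ and $\e_0+\delta^{1/2}$ in the two decay estimates of \cite{DHLX} become linear.
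\end{Rem}

\subsection{Inequalities for zero and non-zero modes}
Let $\nabla'=(\p_2,\p_3)$. We have
\begin{equation}\label{modes}
\norm{\mr h}_{L^\infty}^2\le\norm h\norm{\px h},\qquad\norm{\Dn h}\lesssim\norm{\nabla'h},\qquad\norm{\Dn h}_{L^\infty}\lesssim\norm{\nabla\nabla'h}.
\end{equation}
The first two are the 1-d Sobolev inequality and the Poincar\'e inequality. The third is the Cauchy-Schwarz inequality in Fourier variables, since
\[
\sum_{k\in\mathbb Z^2\setminus\{0\}}\int_\R\frac{d\xi}{|k|^2(\xi^2+|k|^2)}=\pi\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-3}<\infty .
\]
We use the time-dependent norms $\norm h_{(k)}=\norm h+T^{1/2}\norm{\nabla h}_{H^{k-1}}$ for $k=1,3$. By \eqref{modes},
\begin{equation}\label{sup}
\norm h_{L^\infty}\lesssim T^{-1/4}\norm h_{(3)} .
\end{equation}
These norms are insensitive to the choice of unknowns. If $K$ is a smooth change of variables near the right end state, and $\norm z_{H^3}+\delta$ is small, then
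\begin{equation}\label{change}
\norm{K(U)-K(\bar U)}_{(k)}\simeq\norm z_{(k)}\quad(k=1,3),\qquad\norm{\nabla'K(U)}_{H^1}\simeq\norm{\nabla'z}_{H^1}.
\end{equation}
This follows from the chain rule for $K$ and $K^{-1}$, because $\nabla z$ is bounded, $\nabla'\bar U=0$, and the derivatives of $\bar U$ are $O(T^{-1/2})$.

\section{Proof of Theorem \ref{mt}: non-zero initial mass}

\subsection{Systems for the perturbation}
Let $a,b$ be smooth positive planar functions. For $f=(r,v,\tau)$ with values in $\R\times\R^3\times\R$, define
\begin{equation}\label{L}
\cL_{a,b}f=\begin{pmatrix}
\pt r+a\dv v\\[1mm]
\pt v+Rb\nabla(r+\tau)-b\big[\mu\dv(a\nabla v)+(\mu+\lambda)\nabla(a\dv v)\big]\\[1mm]
\pt\tau+Ra\dv v-\kappa a\dv(b\nabla\tau)
\end{pmatrix},\qquad Mf=(br,av,b\tau).
\end{equation}
The three blocks of any such vector $G$ are denoted by $G_r,G_v,G_\tau$. The key identity is the following: \emph{if $f$ is planar, or if $a$ and $b$ are constant, then}
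\begin{equation}\label{comm}
\cL_{b,a}(M\p_jf)=M\p_j\cL_{a,b}f+(\pt M)\p_jf,\qquad j=1,2,3 .
\end{equation}
For constant coefficients, $\cL_{b,a}M=M\cL_{a,b}$ can be read off from \eqref{L}. For planar $f$, put $(\hat r,\hat v,\hat\tau)=M\px f$ and $\mathbb B=\operatorname{diag}(\nu,\mu,\mu)$. Then
\[
\cL_{a,b}f=\pt f+\big(\hat v_1,\ \ R(\hat r+\hat\tau)e_1-b\,\mathbb B\px\hat v,\ \ R\hat v_1-\kappa a\px\hat\tau\big).
\]
Applying $M\px$ to the last vector gives exactly the spatial part of $\cL_{b,a}(\hat r,\hat v,\hat\tau)$, which proves \eqref{comm}.

\medskip\noindent\textbf{The full system.}
Let $X=(\ln\rho,u,\ln\theta)$, $X_+=(\ln\rho_+,0,\ln\theta_+)$ and $y=X-\bar X$. Then \eqref{NS} reads $\cL_{1,\theta_+}X=\mathcal N$, where
\begin{equation}\label{full}
\begin{aligned}
\mathcal N_r&=-u\cdot\nabla\ln\rho,\\
\mathcal N_v&=-u\cdot\nabla u-R(\theta-\theta_+)\nabla\ln(\rho\theta)+(\rho^{-1}-\theta_+)\dv\mathbb S,\\
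\mathcal N_\tau&=-u\cdot\nabla\ln\theta+\kappa(\rho^{-1}-\theta_+)\Delta\ln\theta+\kappa\rho^{-1}|\nabla\ln\theta|^2+(\rho\theta)^{-1}\mathbb S:\nabla u .
\end{aligned}
\end{equation}
The coefficients $u$, $\theta-\theta_+$ and $\rho^{-1}-\theta_+$ vanish at $X=X_+$.

\medskip\noindent\textbf{The integrated system.}
Define
\[
Y=(\Phi,\Psi,W)=Y_0-\int_0^t(\Do\mathcal F-\bar{\mathcal F}+Q)\,ds .
\]
If $z$ is continuous in time with values in $H^3$, then $Y-Y_0$ is $C^1$ with values in $H^2$. By \eqref{NS} and \eqref{waveeq}, $\px Y=\mr z$. Following \cite{DHLX}, but omitting the terms that contain the background velocity, we set
\[
V=PY:=(\Theta\Phi,\ \Psi,\ W-\Theta\Phi).
\]
The matrix $P=P(\Theta)$ and its inverse are bounded, and
\begin{equation}\label{Vx}
\px V=P\mr z+\px\Theta\,\Phi\,(1,0,-1).
\end{equation}

\begin{Lem}\label{lem-int}
As long as $\norm z_{L^\infty}$ is small,
\begin{equation}\label{int}
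\cL_{\Theta,1}V=F-Q,\qquad F=\mathbf k\Phi+\Do N,
\end{equation}
where $\mathbf k\in\cO_2$, $N_r=0$ and
\begin{equation}\label{Nbound}
|N|\lesssim(|z|+\delta\Gamma)(|z|+|\nabla z|),\qquad
|\px N|\lesssim(|z|+|\nabla z|+\delta\Gamma)\big(T^{-1/2}|z|+|\nabla z|+|\nabla^2z|\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $n$ stand for any finite sum of terms $h(\bar U,z)z_iz_j$ and $h(\bar U,z)\bar m_1z_j$ with $h$ smooth. By \eqref{profile} and the Leibniz rule, both $n$ and $\px n$ obey the bounds stated for $N$. So does the difference of the viscous works, which equals
\[
(u-\bar u)\cdot\mathbb S(\bar u)e_1+u\cdot\mathbb S(u-\bar u)e_1 .
\]
The state $\bar U$ differs from $(1/\Theta,0,1)$ only by $\bar m$. Taylor's formula at the latter state gives
\begin{align*}
u-\bar u&=\Theta\psi+n,&(u_1m+pe_1)-(\bar u_1\bar m+\bar pe_1)&=Rwe_1+n,\\
\theta-\bar\theta&=\Theta(w-\Theta\phi)+n,&(\E+p)u_1-(\bar\E+\bar p)\bar u_1&=\gamma\Theta\psi_1+n .
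\end{align*}
Also $\Do(\mathbb Se_1)=\mathbb B\px\mr u$. Therefore $\pt\Phi+\px\Psi_1=0$ and, up to averages of terms obeying \eqref{Nbound},
\begin{align*}
\pt\Psi+R\,\px We_1-\mathbb B\px(\Theta\px\Psi)&=-Q_1e_1,\\
\pt W+\gamma\Theta\px\Psi_1-\kappa\px\big(\Theta(\mr w-\Theta\mr\phi)\big)&=-Q_2 .
\end{align*}
Finally,
\[
\px\big(\Theta(\mr w-\Theta\mr\phi)\big)=\Theta\px^2(W-\Theta\Phi)+\Theta\,\px^2\Theta\,\Phi+\px\Theta\,\mr w,
\]
and $\px\Theta\,w$ is of type $n$ by \eqref{wave}. Since $\pt(\Theta\Phi)+\Theta\px\Psi_1=\pt\Theta\,\Phi$, we obtain \eqref{int} with $\mathbf k=(\pt\Theta,\,0,\,\kappa\Theta\px^2\Theta-\pt\Theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}}\leavevmode

\smallskip\noindent\textbf{(i) Local existence.}
The perturbation solves a symmetrizable hyperbolic-parabolic system with smooth coefficients and a source in $H^\infty$. We use the classical local theory of such systems \cite{MN,K} in the following form. Suppose that at some time the perturbation has $H^3$ norm at most $L$, and that $\rho,\theta\ge1/L$. Then the solution exists and is unique for a further time depending only on $L$, in the class
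\[
\rho,\theta>0,\qquad(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)\in C_tH^3,\qquad(u-\bar u,\theta-\bar\theta)\in L^2_tH^4 .
\]

\smallskip\noindent\textbf{(ii) The a priori assumption.}
We follow a single quantity,
\[
\Lambda(t)=\norm z_{(3)}+\norm{\Gamma V}.
\]
It is continuous, $\Lambda(0)\lesssim\e$, and $\norm{\px V}\lesssim\Lambda$ by \eqref{Vx}. Assume that
\begin{equation}\label{apa}
\Lambda(t)\le\chi T^{-1/4}\quad\text{on }[0,t_*],\qquad\text{where }\e+\delta\le\chi\le\chi_0 .
\end{equation}

\begin{Prop}[A priori estimates]\label{ape}
There are constants $\chi_0>0$ and $C_0\ge1$, independent of $t_*$, with the following property. If \eqref{apa} holds and $\sigma=\e+\delta+\chi^2$, then on $[0,t_*]$
\[
T^{1/4}\Lambda+\norm V_{L^\infty}\le C_0\sigma,\qquad\norm{\nabla'z}_{H^1}\le C_0\e e^{-ct},\qquad\int_0^t\norm{\nabla^4(y_v,y_\tau)}^2ds\le C_0 .
\]
\end{Prop}

\smallskip\noindent\textbf{(iii) Global existence and decay.}
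Enlarge $C_0$ so that $\Lambda(0)\le C_0\e$. Take $\chi=4C_0(\e+\delta)$, and take $\e_0$ so small that $\chi\le\min\{\chi_0,1/(4C_0)\}$. Then $C_0\sigma\le\chi/2$. By continuity and (i), the solution is global and \eqref{apa} holds for all time.

Now \eqref{decay} follows from \eqref{sup} and \eqref{change}, and \eqref{expdecay} follows from \eqref{modes} and \eqref{change}. The derivatives of the perturbation of orders one to three are $O(T^{-3/4})$ in $L^2$, so they are square integrable in time. The fourth derivatives of $u-\bar u=y_v$ and $\theta-\bar\theta=\bar\theta(e^{y_\tau}-1)$ are then square integrable by the last bound of the proposition. This proves Theorem \ref{mt}. \qed

\medskip
The rest of this section proves Proposition \ref{ape}. We assume \eqref{apa} throughout, with $\chi_0$ small. By \eqref{sup}, \eqref{change} and Sobolev embedding,
\begin{equation}\label{small}
|z|+|\nabla z|+\delta\Gamma\lesssim\chi T^{-1/2},\qquad\norm{X-X_+}_{W^{1,\infty}}+\norm{\nabla X}_{H^2}\lesssim\chi .
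\end{equation}
Since $|\Phi|\lesssim|V|$, $\px\Phi=\mr\phi$ and $N_r=0$, Lemma \ref{lem-int} then gives
\begin{equation}\label{Fbound}
T^{1/2}\norm F+T\norm{\px F}+T^{3/2}\norm{\px^2F_r}\lesssim\chi\Lambda .
\end{equation}

\subsection{The linear estimate}
We only need $a,b\in\{1,\theta_+,\Theta\}$. For $f=(r,v,\tau)$ set
\begin{gather*}
(G,f)_{a,b}=\int\Big(\frac RaG_rr+\frac1bG_v\cdot v+\frac1aG_\tau\tau\Big),\qquad
E[f]=\sum_{j=1}^3(M\p_jf,M\p_jf)_{b,a}\simeq\norm{\nabla f}^2,\\
D[f]=\norm{\nabla(a\nabla v)}^2+\norm{\nabla(b\nabla\tau)}^2,\qquad\beta=|\pt a|+|\pt b| .
\end{gather*}

\begin{Lem}\label{lem-lin}
Let $\cL_{a,b}f=G$, where either $f$ is planar or $a,b$ are constant. Assume that $f\in C_tH^1$, $(v,\tau)\in L^2_tH^2$ and $G,\nabla G_r\in L^2_tL^2$. There is a quadratic functional $I[f]\simeq\norm f_{H^1}^2$ such that
\begin{align}
\ddt E[f]+cD[f]&\le\mathcal R,\label{linE}\\
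\ddt I[f]+c\big(\norm{\nabla f}^2+D[f]\big)&\le\mathcal R+2(G,f)_{a,b}+C\int\beta|f|^2,\label{linI}
\end{align}
where
\[
\mathcal R=C\norm G^2+C\int\beta|\nabla f|^2+2R\int b\,\nabla G_r\cdot\nabla r .
\]
\end{Lem}

\begin{proof}
In $(\cL_{a,b}f,f)_{a,b}$ the first order terms add up to $R\int\dv((r+\tau)v)=0$. The second order terms give $\int a\big(\mu|\nabla v|^2+(\mu+\lambda)(\dv v)^2\big)+\kappa b|\nabla\tau|^2$. Hence
\begin{equation}\label{basic}
\ddt(f,f)_{a,b}+c\norm{\nabla(v,\tau)}^2\le2(G,f)_{a,b}+C\int\beta|f|^2 .
\end{equation}
By \eqref{comm}, the same inequality applies to $M\p_jf$, with $a$ and $b$ exchanged and with force $M\p_jG+(\pt M)\p_jf$. One integration by parts gives
\[
\sum_j(M\p_jG,M\p_jf)_{b,a}=\int\Big(Rb\,\nabla G_r\cdot\nabla r-G_v\cdot\dv(a\nabla v)-G_\tau\dv(b\nabla\tau)\Big),
\]
and \eqref{linE} follows from Young's inequality. Next, insert the first two rows of \eqref{L} into $\ddt\int v\cdot\nabla r=\int(\pt v\cdot\nabla r-\pt r\dv v)$. The pressure term produces $-R\int b|\nabla r|^2$, so that
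\[
\ddt\int v\cdot\nabla r+c\norm{\nabla r}^2\lesssim\norm{\nabla(v,\tau)}^2+D[f]+\norm G^2 .
\]
It remains to take $I[f]=(f,f)_{a,b}+E[f]+\eta\int v\cdot\nabla r$ with a small fixed $\eta>0$.
\end{proof}

When $(a,b)=(1,\theta_+)$, the force $G_r$ will contain the transport term $-u\cdot\nabla r$. Integration by parts and \eqref{small} give $|\int\nabla(u\cdot\nabla r)\cdot\nabla r|\lesssim\chi\norm{\nabla r}^2$. In this case \eqref{linI} therefore implies
\begin{equation}\label{lin3}
\ddt I[f]+c\big(\norm{\nabla f}^2+D[f]\big)\lesssim\norm G\norm f+\norm G^2+\norm{\nabla\tilde G}^2,\qquad\tilde G=G_r+u\cdot\nabla r .
\end{equation}
Here it suffices that $\nabla\tilde G$, rather than $\nabla G_r$, lies in $L^2_tL^2$. To see this, mollify $f$ in space and use Friedrichs' commutator lemma for the Lipschitz field $u$.

\subsection{Estimates on the zero mode}
For a function $h$ of time, define the norm
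\[
\tn h=\Big(\sup_{[0,t]}Th^2+\int_0^th^2\,ds\Big)^{1/2}.
\]
Note that $\tn{T^{-3/4}}\lesssim1$ and $\tn{T^{-1/4}}\lesssim(1+t)^{1/4}$. The decay of the whole solution will be governed by
\[
\mathcal K(t)=\tn{\norm{\Gamma V}}+\Big(\int_0^t\norm{\px V}^2ds\Big)^{1/2}.
\]

\begin{Lem}\label{lem-anti}
We have $\mathcal K(t)\lesssim\sigma T^{1/4}$ and $\norm V_{L^\infty}\lesssim\sigma+T^{1/4}\Lambda$.
\end{Lem}

\begin{proof}
\textbf{Step 1. Removing the mass.}
On planar functions, the inviscid part of $\cL_{\Theta,1}$ is $\pt+\mathbb A(\Theta)\px$, where
\[
\mathbb A(\Theta)(r,v,\tau)=\big(\Theta v_1,\ R(r+\tau)e_1,\ R\Theta v_1\big).
\]
The kernel $\{v_1=r+\tau=0\}$ does not depend on $\Theta$. The vector $(\theta_\pm,s_\pm e_1,R\theta_\pm)$ is an eigenvector of $\mathbb A(\theta_\pm)$ with eigenvalue $s_\pm=\pm\sqrt{\gamma R\theta_\pm}$. These two vectors and the kernel span $\R^5$. So we can write
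\[
P(\theta_+)\mass=q_-+q_0+q_+,\qquad\mathbb A(\theta_\pm)q_\pm=s_\pm q_\pm,\qquad\mathbb A(\Theta)q_0=0,\qquad|q_j|\lesssim\e .
\]
With $s_0=0$, put
\[
Z=\sum_{j\in\{-,0,+\}}q_j\,g(x_1-s_jt,t).
\]
Then $|Z|\lesssim\e$ and $\norm{\px Z}+\norm{\Gamma Z}\lesssim\e T^{-1/4}$. By \eqref{eps} and \eqref{profile}, $V-Z$ belongs to $C_tH^2$, and $\norm{(V-Z)(0)}_{H^1}\lesssim\e$.

In $\cL_{\Theta,1}Z$, the viscous terms and the terms containing $\pt g$ are $O(\e T^{-3/4})$ in $H^1$. What remains is
\[
\sum_\pm\big(\mathbb A(\Theta)-\mathbb A(\theta_\pm)\big)q_\pm\,\Gamma(x_1-s_\pm t,t).
\]
This is $O(\e e^{-ct})$ in $H^1$: the matrix is exponentially small where $\pm x_1\ge|s_\pm|t/2$, by \eqref{profile}, and the Gaussian is exponentially small elsewhere. Thus $\norm{\cL_{\Theta,1}Z}_{H^1}\lesssim\e T^{-3/4}$.

\smallskip\noindent\textbf{Step 2. The energy estimate.}
Let $f=V-Z$. By \eqref{int}, \eqref{Fbound} and \eqref{apa}, $\norm{\cL_{\Theta,1}f}_{H^1}\lesssim\sigma T^{-3/4}$. Since $\beta\lesssim\delta/T$, inequality \eqref{linI} gives, for $I=I[f]$,
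\[
\ddt I+c\norm{\px f}^2\le C\big(\delta T^{-1}I+\sigma T^{-3/4}I^{1/2}+\sigma^2T^{-3/2}\big)\le\frac I{4T}+C\sigma^2T^{-1/2}.
\]
Multiplying by $T^{-1/4}$ and integrating, we find
\[
\norm f^2+\int_0^t\norm{\px f}^2ds\lesssim\sigma^2T^{1/2}.
\]
Both claims follow from this and the bounds on $Z$, because $\Gamma\lesssim T^{-1/2}$, $\norm f_{L^\infty}^2\le\norm f\norm{\px f}$ and $\norm{\px f}\lesssim\Lambda+\e T^{-1/4}$.
\end{proof}

\begin{Lem}\label{lem-zero}
We have $\tn{\norm{\mr z}_{(1)}}\lesssim\e+\delta+\mathcal K(t)+\chi\tn\Lambda$.
\end{Lem}

\begin{proof}
Let $M(r,v,\tau)=(r,\Theta v,\tau)$, and set
\[
f=M\px V+(Q_1/R,0,0).
\]
The second term corrects the pressure. Indeed $\cL_{1,\Theta}(Q_1/R,0,0)=(\pt Q_1/R,\Theta\px Q_1e_1,0)$, which cancels the momentum component of $-M\px Q$. By \eqref{comm} and \eqref{int},
\[
G:=\cL_{1,\Theta}f=M\px F+(\pt M)\px V+(\pt Q_1/R,\,0,\,-\px Q_2).
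\]
The last vector lies in $\cO_4$, and the $r$ component of the middle term is zero. Hence \eqref{Fbound} gives
\[
B:=T\norm G+T^{3/2}\norm{\px G_r}\lesssim\chi\Lambda+\delta T^{-3/4}.
\]
Lemma \ref{lem-lin} with $(a,b)=(1,\Theta)$ and Young's inequality now yield
\[
\ddt I[f]+c\norm{\px f}^2\lesssim T^{-1}\big(\norm f^2+B^2\big),\qquad
\ddt\big(T^2E[f]\big)\lesssim T\norm{\px f}^2+B^2 .
\]
Fix $t_0\ge1$ so large that $I[f]\le C\norm f^2+\frac12ct_0\norm{\px f}^2$. Multiply the first inequality by $t+t_0$ and integrate. This bounds $T\norm f^2+\int_0^tT\norm{\px f}^2ds$. The second inequality then bounds $T^2\norm{\px f}^2$. Altogether,
\[
\tn{\norm f_{(1)}}^2\lesssim(\e+\delta)^2+\int_0^t\big(\norm f^2+B^2\big)ds .
\]
To conclude, note that $\norm f\lesssim\norm{\px V}+\delta T^{-3/4}$, while \eqref{Vx} gives
\[
\norm{\mr z}_{(1)}\lesssim\norm f_{(1)}+\norm{\Gamma V}+\delta T^{-3/4}.\qedhere
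\]
\end{proof}

\subsection{Estimates on the non-zero modes}

\begin{Lem}\label{lem-nonzero}
We have $\norm{\Dn z}_{H^1}\lesssim\norm{\nabla'z}_{H^1}\lesssim\e e^{-ct}$.
\end{Lem}

\begin{proof}
Apply \eqref{lin3} to $f=(r,v,\tau)=\p_jX$, where $j=2,3$. Then $G=\p_j\mathcal N$ and $\tilde G=-v\cdot\nabla\ln\rho$. Every term in them contains $f$ or one of its derivatives, and \eqref{full} and \eqref{small} give
\[
|G|+|\nabla\tilde G|\lesssim\chi\big(|f|+|\nabla f|+|\nabla^2(v,\tau)|\big)+|\nabla^2X||f| .
\]
The last term has $L^2$ norm at most $\norm{\nabla^2X}_{L^3}\norm f_{L^6}\lesssim\chi\norm f_{H^1}$. Since $\mr f=0$, we have $\norm f_{H^1}\lesssim\norm{\nabla f}$. So the right side of \eqref{lin3} is absorbed by the left side, and
\[
\ddt I[f]+cI[f]\le0 .
\]
Moreover $f=\p_jy$, so $I[f](0)\lesssim\e^2$. The lemma follows from \eqref{change} and \eqref{modes}.
\end{proof}

\subsection{Higher order estimates}

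\begin{Lem}\label{lem-high}
We have $\tn{\norm z_{(3)}}\lesssim\e+\delta+\tn{\norm z_{(1)}}$ and $\int_0^t\norm{\nabla^4(y_v,y_\tau)}^2ds\lesssim\chi^2$.
\end{Lem}

\begin{proof}
Apply \eqref{lin3} to $f=\p^\alpha y$, where $|\alpha|=2$. Since $\cL_{1,\theta_+}\p^\alpha\bar X\in\cO_3$, we have, up to terms in $\cO_3$,
\[
G=\p^\alpha\mathcal N,\qquad\tilde G=-[\p^\alpha,u\cdot\nabla]\ln\rho-u\cdot\nabla\p^\alpha\ln\bar\rho .
\]
By \eqref{full} and \eqref{small},
\[
|G|+|\nabla\tilde G|\lesssim\chi\big(|\nabla^3X|+|\nabla^4(u,\ln\theta)|\big)+\big(|\nabla X||\nabla^2X|+|\nabla X|^3+|\nabla^2X|^2\big)+\delta T^{-1}\Gamma .
\]
One integration by parts, H\"older's inequality and \eqref{small} give each of the interpolation inequalities
\[
\norm{\nabla X}_{L^6}^2\lesssim\chi\norm{\nabla^2X}_{L^3},\qquad
\norm{\nabla^2X}_{L^3}^2\lesssim\norm{\nabla X}_{L^6}\norm{\nabla^3X},\qquad
\norm{\nabla^2X}_{L^4}^2\lesssim\chi\norm{\nabla^3X}.
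\]
The product of the first two shows that $\norm{\nabla X}_{L^6}\norm{\nabla^2X}_{L^3}\lesssim\chi\norm{\nabla^3X}$. So all three products above are $O(\chi\norm{\nabla^3X})$ in $L^2$. Set
\[
\mathcal I=\sum_{|\alpha|=2}I[\p^\alpha y]\simeq\norm{\nabla^2y}_{H^1}^2,\qquad
\mathcal D=\sum_{|\alpha|=2}D[\p^\alpha y]\simeq\norm{\nabla^4(y_v,y_\tau)}^2 .
\]
Since $\nabla^3\bar X\in\cO_3$, we have shown that $\norm G+\norm{\nabla\tilde G}\lesssim\chi(\norm{\nabla^3y}+\mathcal D^{1/2})+\delta T^{-5/4}$. Sum \eqref{lin3} over $\alpha$, and use $\norm{\nabla^2y}^2\le\norm{\nabla y}\norm{\nabla^3y}$. This gives the damping estimate
\begin{equation}\label{damp}
\ddt\mathcal I+c(\mathcal I+\mathcal D)\lesssim\norm{\nabla y}^2+\delta^2T^{-5/2}.
\end{equation}
The right side is $O(\chi^2T^{-3/2})$, so integration proves the second claim. Also, \eqref{damp} implies
\[
\mathcal I(t)\lesssim\e^2e^{-ct}+\int_0^te^{-c(t-s)}\big(\norm{\nabla y(s)}^2+\delta^2(1+s)^{-5/2}\big)ds .
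\]
As $1+t\le(1+s)(1+t-s)$, it follows that $\tn{(T\mathcal I)^{1/2}}\lesssim\e+\delta+\tn{T^{1/2}\norm{\nabla y}}$. By \eqref{change}, this is the first claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ape}]
Combine Lemmas \ref{lem-zero}, \ref{lem-nonzero} and \ref{lem-high}, and absorb the term $\chi\tn\Lambda$. The result is
\begin{equation}\label{reduce}
T^{1/2}\Lambda(t)\le\tn\Lambda\lesssim\e+\delta+\mathcal K(t).
\end{equation}
Lemma \ref{lem-anti} now gives $\Lambda\lesssim\sigma T^{-1/4}$, and then $\norm V_{L^\infty}\lesssim\sigma$. The other two bounds are in Lemmas \ref{lem-nonzero} and \ref{lem-high}.
\end{proof}

\section{Proof of Theorem \ref{mt0}: zero initial mass}

Let $\mass=0$. Then $Z=0$, so $V=(r,v,\tau)$ itself lies in $C_tH^2$, and $\norm{V(0)}_{H^1}\lesssim\e$. All estimates of Section 3 hold for every $t\ge0$, with $\chi\simeq\e+\delta$. In view of \eqref{reduce}, we only have to improve the bound on $\mathcal K$. Recall that $W=r+\tau$, and put
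\[
\mathcal G=\norm{\Gamma V}^2+\int\Gamma\,(W^2+v_1^2),\qquad
\mathcal S=\int\Big(\big(|F|+|Q_2|\big)|V|+|Q_1|\big(|W|+|v_1|\big)\Big).
\]

The next lemma combines two known multipliers. The first is that of the heat kernel inequality of \cite{HLM}. The second is a multiplier of Morawetz type, which plays the role of the characteristic weights in \cite{G,HXY,DHLX,HLWX}.

\begin{Lem}\label{lem-mult}
Let $\zeta=(\tau-Rr,v_2,v_3)$ and $J=\int\big(g^2|\zeta|^2-gWv_1\big)$. Then $|J|\lesssim\norm V^2$ and
\[
\ddt J+c\,\mathcal G\lesssim\norm{\px V}^2+\mathcal S .
\]
\end{Lem}

\begin{proof}
Note that $|V|^2\simeq|\zeta|^2+W^2+v_1^2$. With $\Pi=F-Q+\big(0,\mathbb B\px(\Theta\px v),\kappa\Theta\px^2\tau\big)$, system \eqref{int} reads
\[
\pt W+\gamma\Theta\px v_1=\Pi_r+\Pi_\tau,\qquad\pt v_1+R\px W=\Pi_{v_1},\qquad\pt\zeta=(\Pi_\tau-R\Pi_r,\Pi_{v_2},\Pi_{v_3}).
\]
There are three contributions to $\ddt J$, and we integrate by parts once in each. Since $4c_0\pt g=\px\Gamma$, the time derivative of $g$ contributes
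\[
\frac1{4c_0}\int\px\Gamma\,\big(2g|\zeta|^2-Wv_1\big)\le-\frac1{2c_0}\norm{\Gamma\zeta}^2+C\norm{\Gamma V}\norm{\px V}.
\]
Since $|\px\Theta|\lesssim\delta\Gamma$, the first order terms contribute
\[
\int g\big(\gamma\Theta v_1\px v_1+RW\px W\big)=-\frac12\int\big(\gamma\,\px(g\Theta)v_1^2+R\,\Gamma W^2\big)\le-c\int\Gamma\,(W^2+v_1^2).
\]
Finally, $\Pi$ contributes at most $C(\norm{\px V}^2+\norm{\Gamma V}\norm{\px V}+\mathcal S)$. Here we use that $Q_1$ occurs only in $\Pi_{v_1}$, which is multiplied by $gW$. As $\Gamma^2\lesssim\Gamma$, the two negative terms control $\mathcal G$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt0}]
We have $|\pt\Theta|\lesssim\delta\Gamma^2$ and $\norm{F-Q}_{H^1}\lesssim(\e+\delta)T^{-3/4}$. So \eqref{linI}, applied to \eqref{int}, gives
\begin{equation}\label{I0}
\ddt I[V]+c\norm{\px V}^2\lesssim\mathcal S+\delta\mathcal G+(\e+\delta)^2T^{-3/2}.
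\end{equation}
By Lemma \ref{lem-int} and the bound $\norm V_{L^\infty}\lesssim\chi$ of Proposition \ref{ape},
\[
\int|F||V|\lesssim\delta\norm{\Gamma V}^2+\big(\norm V_{L^\infty}\norm z+\delta\norm{\Gamma V}\big)\norm z_{H^1}\lesssim\chi\Lambda^2 .
\]
Moreover $|Q_1|\lesssim\delta T^{-1/2}\Gamma$, $|Q_2|\lesssim\delta T^{-1/2}\Gamma^2$ and $\int\Gamma=1$. The Cauchy-Schwarz inequality therefore gives
\[
\mathcal S\lesssim\chi\Lambda^2+\delta T^{-1/2}\mathcal G^{1/2}.
\]
Add a small fixed multiple $\eta_1$ of the inequality of Lemma \ref{lem-mult} to \eqref{I0}. Then $I[V]+\eta_1J\simeq\norm V_{H^1}^2$, and for small $\delta$
\[
\ddt\big(I[V]+\eta_1J\big)+c\big(\norm{\px V}^2+\mathcal G\big)\lesssim\chi\Lambda^2+\delta^2T^{-1}+\e^2T^{-3/2}.
\]
Integrating in time and using $T\norm{\Gamma V}^2\lesssim\norm V^2$, we obtain
\[
\mathcal K(t)^2\lesssim\e^2+\delta^2\ln(2+t)+\chi\tn\Lambda^2 .
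\]
Insert this into \eqref{reduce} and absorb the last term, decreasing $\e_0$ if necessary. We arrive at
\[
\Lambda(t)\lesssim\big(\e+\delta\ln^{1/2}(2+t)\big)T^{-1/2}.
\]
The theorem follows from \eqref{sup} and \eqref{change}.
\end{proof}

\end{document}
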